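\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}

\title[Large Connectivity and Spanning Subgraphs of Large Girth]{Graphs of Large Connectivity\\ and Spanning Subgraphs of Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{clm}{Claim}

\theoremstyle{definition}
\newtheorem{dff}{Definition}[section]

\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rig}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
A regular graph of large degree has a spanning subgraph of large minimum degree and large girth. Such subgraphs are found by local random choices. These choices need not preserve connectivity when the number of vertices is large compared to the degree.

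In this article we show that connectivity can be preserved, whatever the number of vertices. For $4\leq k\leq\lambda$, every $\lambda$-connected graph of maximum degree $\Delta$ has a $k$-connected spanning subgraph of girth at least a constant multiple of $\log\lambda/\log(k\Delta/\lambda)$. The same holds for edge-connectivity, and both bounds have the optimal order. The proof combines a count of short paths with an exchange argument in the rigidity matroid or the matroid of $k$ forests.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the problem of removing all short cycles from a graph\footnote{All graphs are finite and simple, unless stated otherwise. The \emph{girth} of a graph is the minimal length of a cycle in it, and is infinite for a forest.} while keeping it highly connected. The model case is that of the complete graph. Erd\H{o}s and Sachs \cite{ES} proved that for fixed $k\geq 3$ and large even $n$, the complete graph on $n$ vertices has a $k$-regular spanning subgraph of girth at least
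\begin{equation*}
(1-o(1))\log_{k-1}(n).
\end{equation*}
By the Moore bound, this is within a factor $2+o(1)$ of the best possible value.

The question becomes harder when the edges have to be taken from a given graph $G$. Thomassen \cite{Tho} conjectured that sufficiently large average degree forces a subgraph whose average degree and girth are both large. K\"uhn and Osthus \cite{KO} proved this for girth $6$. It holds for every girth when the maximum degree of $G$ is not too large compared to its average degree (see \cite{DKMR}). When $G$ is close to regular, the subgraph can even be taken to be spanning and of large minimum degree. Quantitative results of this kind are due to Foucaud, Krivelevich and Perarnau \cite{FKP}.

Much less is known about global properties of $G$. Benjamini, Fraczyk and Kun \cite{BFK} showed that sufficiently strong expanders have spanning subgraphs of large girth that still expand, and they raised the problem of finding sparsifications of large girth. Their proof uses the Local Lemma, and it controls the boundary of a set only when that boundary is large compared to the size of the set. In particular, it says nothing about the minimum cuts of a long and thin graph. Independent sampling does preserve such cuts, but only if the connectivity is at least of order
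\begin{equation*}
\log n,
\end{equation*}
where $n$ is the number of vertices \cite{Kar,CGGHK}. The same logarithm appears in the theorem of Christoph, Hunter and Sudakov \cite{CHS} on highly connected spanning bipartite subgraphs.

This leaves a basic question. Given $k$ and $g$, is there a $\lambda$ such that every $\lambda$-regular $\lambda$-connected graph has a $k$-connected spanning subgraph of girth at least $g$? Our aim is to answer this question positively, for both vertex- and edge-connectivity, and with bounds of the right order (see Corollary \ref{cor_main}). The main point is that the edges that would close a short cycle are a small fraction of the edges that would improve the connectivity, provided that improvement is measured by the rank in a suitable matroid (see Proposition \ref{prp_count}).

In precise terms, let $G$ be $\lambda$-connected and of maximum degree at most $\Delta$, let $g\geq 3$ and suppose that
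\begin{equation*}
\lambda\geq gD^{g-1},\quad\text{where}\quad D=\left\lceil 24k(k+1)\Delta/\lambda\right\rceil.
\end{equation*}
We construct a $k$-connected spanning subgraph of $G$ that has girth at least $g$ and maximum degree at most $D$. In fact, this subgraph is generically rigid in $\R^k$. If $G$ is only $\lambda$-edge-connected, we obtain a union of $k$ edge-disjoint spanning trees instead, and the factor $k(k+1)$ can be replaced by $k$. It follows that for $4\leq k\leq\lambda\leq\Delta$, the largest girth that can be guaranteed has order
\begin{equation*}
1+\frac{\log\lambda}{\log(k\Delta/\lambda)}
\end{equation*}
in both settings. In particular, the restriction on the maximum degree cannot be dropped.

Several ingredients of the proof are borrowed. Adding one edge at a time, and counting the short paths that forbid an edge, goes back to \cite{ES}. Exchanging edges in order to lower degrees is the method that F\"urer and Raghavachari \cite{FR} use for a single spanning tree. We organize these exchanges by the lexicographic argument of Haxell \cite{Hax}. Finally, our lower bound for the rank in the rigidity matroid (Lemma \ref{lem_rank}) is a quantitative form of an argument of Vill\'anyi \cite{Vil}, who proved that highly connected graphs are rigid.

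\section{Preliminaries}

This section recalls the two matroids that we use to certify connectivity. Throughout, $V$ is a set of $n>k$ vertices, where $k\geq 1$, and $K(V)$ is the set of all pairs in $V$. We identify a subset of $K(V)$ with the corresponding graph on $V$. If $F\subset K(V)$ and $U\subset V$, then $F[U]$ denotes the set of edges of $F$ with both ends in $U$.

\subsection{Rank and closure}

Let $\M$ be a matroid on $K(V)$ with rank function $\rk$. The \emph{closure} of $I\subset K(V)$ is
\begin{equation*}
\cl(I)=\{x\in K(V):\rk(I+x)=\rk(I)\},
\end{equation*}
and a set is \emph{closed} if it equals its closure. Suppose that $H$ is independent and that $x\in\cl(H)\setminus H$. Then $H+x$ contains a unique circuit $C$. The set $H+x-f$ is independent for every $f\in C$, and a subset of $H$ has $x$ in its closure if and only if it contains $C-x$.

\subsection{Trees and rigidity}

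Our first matroid, denoted $\T_k$, has as its independent sets the unions of $k$ forests on $V$. By a theorem of Nash-Williams \cite{NW}, a set $I$ is independent if and only if
\begin{equation}\label{eq_sparse}
\card{I[U]}\leq k(\card{U}-1)\quad\text{for all non-empty }U\subset V.
\end{equation}
An independent set with $k(n-1)$ elements consists of $k$ edge-disjoint spanning trees, and hence is $k$-edge-connected.

Our second matroid is defined as follows:

\begin{dff}
Choose points $p_v\in\R^k$, $v\in V$, with algebraically independent coordinates. To each pair $uv$ associate the vector in $(\R^k)^V$ with entry $p_u-p_v$ at $u$, entry $p_v-p_u$ at $v$ and zeros elsewhere. The \emph{rigidity matroid} $\Rig_k$ is the matroid of linear independence of these vectors. A graph on $V$ is \emph{rigid in} $\R^k$ if it has the same rank as $K(V)$.
\end{dff}

We need only the following standard facts about it:

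\begin{prp}[see \cite{Whi}]\label{prp_rigid}
The matroid $\Rig_k$ has these properties.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=0.45in]
\item A complete graph on $m\geq k$ vertices has rank $km-\binom{k+1}{2}$.
\item Let $I$ be independent and let $v$ be isolated in $I$. Adding at most $k$ edges at $v$ gives an independent set.
\item Let $I$ be independent, let $xy\in I$ and let $v$ be isolated in $I$. Deleting $xy$ and joining $v$ to $x$, $y$ and $k-1$ further vertices gives an independent set.
\item A graph on more than $k$ vertices that is rigid in $\R^k$ is $k$-connected.
\end{enumerate}
\end{prp}

\section{Edges outside a closed set}

An independent set can be enlarged by any edge outside its closure. In this section we show that a highly connected graph has many such edges, and that all paths in the independent set between the ends of such edges pass through a small set of vertices.

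\subsection{Closed sets in the rigidity matroid}

Let $F\neq K(V)$ be closed in $\Rig_k$. In this subsection, adjacency refers to $F$. We write $N(C)$ for the set of vertices outside $C\subset V$ that have a neighbor in $C$. A vertex is called a \emph{hinge} if it has two non-adjacent neighbors, and $Z$ denotes the set of hinges.

Two adjacent vertices outside $Z$ have the same closed neighborhood. So if $C$ is a component of $F-Z$, then
\begin{equation*}
K_C:=C\cup N(C)
\end{equation*}
is the closed neighborhood of each vertex of $C$, and is a maximal clique of $F$. Moreover,
\begin{equation}\label{eq_few}
\text{a vertex outside }K_C\text{ has at most }k-1\text{ neighbors in }K_C.
\end{equation}
Indeed, if such a vertex $w$ had $k$ neighbors in $K_C$, then by (R1) and (R2) the graph induced on $K_C\cup\{w\}$ would have the rank of a complete graph. As $F$ is closed, it would be complete, contrary to the maximality of $K_C$.

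\begin{dff}
Set $L=3(k+1)(k+2)$. A set $C\subset V$ is \emph{loose} if $\card{N(C)}\leq L$ and $C$ is either a component of $F-Z$ or a single hinge.
\end{dff}

Distinct loose sets are disjoint. Their number controls both the rank of $F$ and the number of hinges:

\begin{lem}\label{lem_rank}
If $F$ has $t$ loose sets, then
\begin{equation*}
\rk(F)\geq kn+\tfrac16\card{Z}-k(k+1)t.
\end{equation*}
\end{lem}

\begin{proof}
As in \cite{Vil}, we remove vertices whose neighborhood is a clique and then expose the other vertices in a random order. Let $V'$ be obtained from $V$ by deleting all components of $F-Z$ that are not loose, and let $F'=F[V']$. Every deleted vertex has more than $L\geq k$ neighbors in $Z\subset V'$, so (R2) gives
\begin{equation}\label{eq_deleted}
\rk(F)\geq\rk(F')+k\card{V\setminus V'}.
\end{equation}

Let $z$ be a hinge such that $\{z\}$ is not loose. We first check that $z$ has at least $L$ neighbors in $V'$, two of which are non-adjacent. This is clear if no neighbor of $z$ was deleted. Otherwise $z\in N(C)$ for a deleted component $C$. Since $N(C)$ is a clique of more than $L$ vertices of $V'$, the vertex $z$ has at least $L$ neighbors in $V'$. Being a hinge, $z$ also has a neighbor $w\notin K_C$.

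We may take $w\in V'$. For if $w$ lies in a deleted component $C'$, then $N(C')$ is a clique of more than $L$ neighbors of $w$ that contains $z$. By \eqref{eq_few} it contains a vertex outside $K_C$, and we replace $w$ by that vertex. Applying \eqref{eq_few} once more, we find a vertex of $N(C)$ that is not adjacent to $w$. This vertex and $w$ are the required neighbors of $z$.

Now order $V'$ uniformly at random and build $F'$ by adding its vertices in this order, each with its edges to earlier vertices. Let $\rho_v\geq0$ be the increase in rank when $v$ is added, so that $\rk(F')=\sum_v\rho_v$. If $v$ has degree $\delta$ in $F'$, then the number $j$ of its earlier neighbors is uniformly distributed on $\{0,\ldots,\delta\}$. By (R2) we have $\rho_v\geq\min(j,k)$, and
\begin{equation}\label{eq_min}
\mathbb{E}\min(j,k)\geq k-\frac{k(k+1)}{2(\delta+1)}.
\end{equation}

Suppose that $j\geq k+1$ and that two earlier neighbors $x,y$ of $v$ are non-adjacent. Let $J$ be a basis of the graph built before $v$. Since $F$ is closed, $J+xy$ is independent, and applying (R3) to this set shows that $\rho_v\geq k+1$. Two given vertices both precede $v$ with probability $1/3$, while $j\leq k$ has probability at most $(k+1)/(\delta+1)$. So for a hinge $z$ such that $\{z\}$ is not loose, we get
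\begin{equation*}
\mathbb{E}\rho_z\geq k+\frac13-\frac{(k+1)(k+2)}{2(\delta+1)}\geq k+\frac16 .
\end{equation*}

For a loose hinge $z$ we use the trivial bound $\rho_z\geq 0\geq k+\frac16-k(k+1)$. Finally, all vertices of a loose component $C$ have degree $\card{K_C}-1$ in $F'$, so \eqref{eq_min} yields
\begin{equation*}
\sum_{v\in C}\mathbb{E}\rho_v\geq k\card{C}-\frac{k(k+1)}{2}.
\end{equation*}
Adding these bounds gives $\rk(F')\geq k\card{V'}+\frac16\card{Z}-k(k+1)t$. Together with \eqref{eq_deleted}, this proves the lemma.
\end{proof}

\subsection{Counting the available edges}

From now on, $G$ is a graph on $V$. We treat two settings at once. Each comes with a matroid $\M$, a target size $r$ and a constant $a$:
\begin{itemize}[leftmargin=0.4in]
\item[(E)] $G$ is $\lambda$-edge-connected, $\M=\T_k$, $r=k(n-1)$ and $a=k$.
\item[(V)] $G$ is $\lambda$-connected, $\M=\Rig_k$, $r=kn-\binom{k+1}{2}$ and $a=k(k+1)$.
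\end{itemize}
In both settings $n\geq\lambda+1$, and no independent set has more than $r$ elements.

\begin{prp}\label{prp_count}
Assume \textup{(E)} or \textup{(V)}, with $\lambda\geq27a$. Let $I$ be independent in $\M$ with $\card{I}<r$. Then there are an integer $t\geq1$ and a set $Z\subset V$ such that:
\begin{enumerate}[leftmargin=0.3in]
\item[1.] At least $\lambda t/3$ edges of $G$ lie outside $\cl(I)$.
\item[2.] We have $r-\card{I}\leq at$ and $\card{Z}\leq 6at$.
\item[3.] If $uv\notin\cl(I)$, then every path in $I$ from $u$ to $v$ meets $Z$.
\end{enumerate}
\end{prp}

\begin{proof}
We start with (E). Call a non-empty set $U\subset V$ \emph{tight} if equality holds in \eqref{eq_sparse}. Single vertices are tight. If two tight sets $U$ and $W$ intersect, then
\begin{equation*}
\card{I[U\cup W]}\geq\card{I[U]}+\card{I[W]}-\card{I[U\cap W]}\geq k(\card{U\cup W}-1),
\end{equation*}
so their union is tight. The maximal tight sets therefore partition $V$. Let $t$ be their number. Since $\card{I}<r$, we have $t\geq2$. By \eqref{eq_sparse}, a pair that is not in $I$ belongs to $\cl(I)$ exactly when it lies in one part.

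Let $c$ be the number of edges of $I$ between different parts. Then $\card{I}=k(n-t)+c$, which means that
\begin{equation*}
0<r-\card{I}=k(t-1)-c.
\end{equation*}
In particular $c\leq kt$. If $Z$ consists of one end of each of these $c$ edges, then properties 2 and 3 hold. Furthermore, $G$ has at least $\lambda t/2$ edges between different parts, and at least $\lambda t/2-kt\geq\lambda t/3$ of them are not in $I$. This gives property 1.

In setting (V), we apply Lemma \ref{lem_rank} to $F=\cl(I)$, which is not complete because $\card{I}<r$. Let $Z$ be the set of hinges of $F$ and $t$ the number of its loose sets. The lemma says that
\begin{equation*}
(kn-\card{I})+\tfrac16\card{Z}\leq at.
\end{equation*}
Since $\card{I}<r\leq kn$, this implies $t\geq1$ and property 2.

For property 3, let $P$ be a path in $I$ from $u$ to $v$. Take a shortest path in $F$ from $u$ to $v$ among those that use only vertices of $P$. Because $uv\notin F$, this path has at least three vertices. Its first and third vertices are non-adjacent, so its second vertex is a hinge.

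For property 1, let $C$ be loose and let $N(C)$ be its neighborhood in $F$. The set $V\setminus(C\cup N(C))$ is non-empty. For a component of $F-Z$ this holds because $F$ is not complete. For a single hinge it holds because $n>\lambda\geq27a\geq3L$. The graph $G-N(C)$ is $(\lambda-L)$-connected, and hence $(\lambda-L)$-edge-connected. So $G$ has at least $\lambda-L$ edges between $C$ and $V\setminus(C\cup N(C))$, and none of these belongs to $F$. As the loose sets are disjoint, each edge is counted for at most two of them. We thus find at least $(\lambda-L)t/2\geq\lambda t/3$ edges of $G$ outside $F$.
\end{proof}

\section{Construction of spanning subgraphs with large girth}

We now use Proposition \ref{prp_count} to grow an independent set without short cycles. The count of short paths requires bounded degrees, so we may have to make room at a vertex before we can add an edge to it. Making room can in turn require room elsewhere, and the number of such steps need not be bounded in terms of $\lambda$. For this reason we keep a list of edges that are waiting to be inserted, and we impose the girth condition on these edges in advance.

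\begin{thm}\label{thm_construction}
Assume \textup{(E)} or \textup{(V)}, and let $G$ have maximum degree at most $\Delta$. Let $g\geq3$ be an integer, set $D=\lceil 24a\Delta/\lambda\rceil$ and suppose that
\begin{equation*}
\lambda\geq gD^{g-1}.
\end{equation*}
Then $G$ has a spanning subgraph $H$ of girth at least $g$ and maximum degree at most $D$ such that:
\begin{itemize}[leftmargin=0.3in]
\item[--] In setting \textup{(E)}, $H$ is a union of $k$ edge-disjoint spanning trees, and hence is $k$-edge-connected.
\item[--] In setting \textup{(V)}, $H$ is rigid in $\R^k$, and hence is $k$-connected.
\end{itemize}
\end{thm}

\begin{proof}
Since $\Delta\geq\lambda$, we have $D\geq24a$. In particular $\lambda\geq27a$, so Proposition \ref{prp_count} applies.

Call a set $H$ of edges of $G$ \emph{admissible} if it is independent in $\M$, has maximum degree at most $D$ and has girth at least $g$. The empty set is admissible. It suffices to find an admissible set with $r$ elements, so suppose that the maximum size of an admissible set is less than $r$.

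Let $H$ be admissible. We call a vertex \emph{full} if it has degree $D$ in $H$. Given a sequence $x_1,\ldots,x_m$ of pairwise vertex-disjoint edges of $G$ that are not in $H$, let $B_i$ be the set of full ends of $x_i$, and let
\begin{equation*}
H_i=\{e\in H: e\text{ has no end in }B_1\cup\cdots\cup B_i\}.
\end{equation*}
Thus $H=H_0\supset H_1\supset\cdots\supset H_m$. The sequence is a \emph{waiting list} for $H$ if:
\begin{itemize}
\item[(a)] $H\cup\{x_1,\ldots,x_m\}$ has girth at least $g$.
\item[(b)] $x_i\notin\cl(H_{i-1})$ for $i=1,\ldots,m$.
\end{itemize}
The empty sequence is always a waiting list. The \emph{signature} of a waiting list is
\begin{equation*}
(\card{B_1},\ldots,\card{B_m},3),
\end{equation*}
and we order signatures lexicographically. There are only finitely many signatures, so the following claim gives a contradiction:

\begin{clm}
Let $H$ be an admissible set of maximum size, with a waiting list $x_1,\ldots,x_m$. Then some admissible set of the same size has a waiting list of smaller signature.
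\end{clm}

We distinguish two cases:
\begin{itemize}[leftmargin=0.6in]
\item[\textbf{Case 1.}] Every $x_i$ has a full end. This includes the case $m=0$.
\item[\textbf{Case 2.}] Some $x_i$ has no full end.
\end{itemize}

In Case 1 we extend the list by one edge. This lowers the signature, because $\card{B_{m+1}}\leq2<3$. Write $X=\{x_1,\ldots,x_m\}$, $B=B_1\cup\cdots\cup B_m$ and $I=H_m$. Let $t$ and $Z$ be given by Proposition \ref{prp_count} applied to $I$. At least $D\card{B}/2$ edges of $H$ have an end in $B$, so $D\card{B}/2\leq r-\card{I}\leq at$. Hence
\begin{equation}\label{eq_B}
m\leq\card{B}\leq\frac{2at}{D}.
\end{equation}

Call an edge of $G$ a \emph{candidate} if it lies outside $\cl(I)$. There are at least $\lambda t/3$ candidates. By \eqref{eq_B}, the number of candidates that share a vertex with an edge of $X$ is at most
\begin{equation}\label{eq_touch}
2m\Delta\leq\frac{4a\Delta t}{D}\leq\frac{\lambda t}{6}.
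\end{equation}

Next, call a candidate \emph{blocked} if its ends are joined by a path of length at most $g-2$ in $H\cup X$. Every such path meets $Z\cup B$. Indeed, each edge of $X$ and each edge of $H\setminus I$ has an end in $B$. A path that avoids $B$ therefore lies in $I$, and then it meets $Z$ by Proposition \ref{prp_count}.

Because $X$ is a matching, $H\cup X$ has maximum degree at most $D+1$. A given vertex thus lies on at most $\frac12(\ell+1)(D+1)D^{\ell-1}$ paths of length $\ell\geq1$. Using $D\geq24$, we see that it lies on at most
\begin{equation*}
\sum_{\ell=1}^{g-2}\frac{\ell+1}{2}(D+1)D^{\ell-1}\leq\frac{g-1}{2}\cdot\frac{D+1}{D-1}\cdot D^{g-2}<\frac47\,gD^{g-2}
\end{equation*}
paths of length between $1$ and $g-2$. Each path blocks at most one edge, since $G$ is simple. Moreover $\card{Z\cup B}\leq7at$. So the number of blocked candidates is strictly less than
\begin{equation}\label{eq_blocked}
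4at\cdot gD^{g-2}\leq\frac{t}{6}\cdot gD^{g-1}\leq\frac{\lambda t}{6}.
\end{equation}

By \eqref{eq_touch} and \eqref{eq_blocked}, some candidate $x_{m+1}$ is not blocked and shares no vertex with $X$. It is not in $H$, for otherwise it would be blocked by a path of length $1$. Every cycle through $x_{m+1}$ in $H\cup X\cup\{x_{m+1}\}$ has length at least $g$. Hence $x_1,\ldots,x_{m+1}$ is a waiting list for $H$, which settles Case 1.

In Case 2 we insert a waiting edge. Let $x=x_i$ have no full end. Then $H+x$ has maximum degree at most $D$, and by (a) it has girth at least $g$. As $H$ has maximum size, we must have $x\in\cl(H)$. On the other hand, $x\notin\cl(H_{i-1})$ by (b). So there is an index $1\leq j<i$ with
\begin{equation}\label{eq_j}
x\in\cl(H_{j-1})\quad\text{and}\quad x\notin\cl(H_j).
\end{equation}
The unique circuit in $H+x$ then contains an edge $f\in H_{j-1}\setminus H_j$. This edge has an end in $B_j$ and no end in $B_1\cup\cdots\cup B_{j-1}$. The set
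\begin{equation*}
H':=H+x-f
\end{equation*}
is admissible and has the same size as $H$.

We show that $x_1,\ldots,x_j$ is a waiting list for $H'$, using primes for the sets defined by $H'$. The edge $x$ shares no vertex with $x_1,\ldots,x_j$. So these edges are not in $H'$, and none of their ends has gained degree. By the position of $f$, it follows that
\begin{equation}\label{eq_drop}
B'_l=B_l\ \text{ for }l<j\quad\text{and}\quad B'_j\subsetneq B_j.
\end{equation}
Condition (a) holds because $H'\cup\{x_1,\ldots,x_j\}$ is contained in $H\cup\{x_1,\ldots,x_m\}$. For $l\leq j$, lines \eqref{eq_j} and \eqref{eq_drop} give
\begin{equation*}
H'_{l-1}=H_{l-1}+x-f\subset\cl(H_{l-1}).
\end{equation*}
Hence $\cl(H'_{l-1})\subset\cl(H_{l-1})$, and condition (b) holds as well. By \eqref{eq_drop}, the new list has a smaller signature. This proves the Claim, and with it the theorem.
\end{proof}

For $k\leq\lambda\leq\Delta$, let $h(k,\lambda,\Delta)$ denote the largest $g$ such that every $\lambda$-connected graph of maximum degree at most $\Delta$ has a $k$-connected spanning subgraph of girth at least $g$. The theorem determines the order of this function:

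\begin{cor}\label{cor_main}
For all integers $4\leq k\leq\lambda\leq\Delta$ we have
\begin{equation*}
\max\left\{3,\ \frac15\cdot\frac{\log\lambda}{\log(k\Delta/\lambda)}\right\}\;\leq\;h(k,\lambda,\Delta)\;\leq\;4+8\cdot\frac{\log\lambda}{\log(k\Delta/\lambda)}.
\end{equation*}
The same bounds hold if connectivity is replaced by edge-connectivity throughout.
\end{cor}

\begin{proof}
Write $s=k\Delta/\lambda\geq4$. The lower bound $3$ is obtained by taking the graph itself. In both settings we have $2D\leq62k^2\Delta/\lambda\leq s^5$. Let
\begin{equation*}
g=1+\left\lfloor\frac{\log\lambda}{5\log s}\right\rfloor.
\end{equation*}
If $g<3$ there is nothing more to prove. Otherwise $gD^{g-1}\leq(2D)^{g-1}\leq\lambda$, and Theorem \ref{thm_construction} gives the lower bound.

For the upper bound we take the complete bipartite graph with classes $U$ and $W$ of sizes $\lambda$ and $\Delta$. It is $\lambda$-connected and has maximum degree $\Delta$. Let $H$ be a spanning subgraph of minimum degree at least $k$. At each vertex of $W$, choose $\lfloor k/2\rfloor$ disjoint pairs of edges of $H$. Viewing each pair as an edge between two vertices of $U$, we obtain a loopless multigraph on $U$. Its average degree $\delta$ satisfies
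\begin{equation*}
\delta-1\geq(k-2)\Delta/\lambda\geq s/2\geq\sqrt{s}.
\end{equation*}
Let $\ell$ be its girth, where two parallel edges form a cycle of length $2$. The Moore bound for irregular graphs \cite{AHL} gives $\lambda\geq(\delta-1)^{\ell/2-1}$, which is trivially true for $\ell=2$. Hence $\ell\leq2+4\log\lambda/\log s$. A cycle of length $\ell$ in the multigraph corresponds to a closed trail of length $2\ell$ in $H$, so $H$ has girth at most $2\ell$.
\end{proof}

In particular, for fixed $k$ and $g$ the condition $\Delta\leq c\lambda^{1+1/(g-1)}$ suffices, with a constant $c=c(k,g)>0$. The theorem also applies to all connected vertex-transitive graphs of large degree $\Delta$, since their connectivity exceeds $2\Delta/3$ \cite{Wat}. For fixed $k$, each of them has a $k$-connected spanning subgraph of maximum degree at most $36k(k+1)$ and girth at least
\begin{equation*}
(1-o(1))\frac{\log\Delta}{\log(36k(k+1))}
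\end{equation*}
as $\Delta\to\infty$, uniformly in the number of vertices.

We end by noting what the construction does not give. It keeps $k$ edges in every cut, but not a fixed proportion of every cut. So it settles the sparsification problem of \cite{BFK} only for connectivity, and not for cut or spectral sparsifiers. Also, our subgraphs have bounded degree but need not be regular. We do not know whether every $\lambda$-regular $\lambda$-connected graph with $\lambda$ large has a $4$-regular spanning subgraph of large girth.

\end{document}
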